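\documentclass[12pt, reqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\He}{\mathbb H}
\newcommand{\C}{\mathbb C}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of Beurling's theorem on $\He^n$]
{A short proof of Beurling's theorem on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Thangavelu's analogue of Beurling's theorem on the Heisenberg group. Besides the inversion formula for the Weyl transform, it uses only the spectral theorem, the identity theorem and the mean value property. One of the original hypotheses is not needed. The method also allows the trace norm to be replaced by the Hilbert--Schmidt norm.
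\end{abstract}

\maketitle

\section{Introduction}

Beurling's uncertainty principle asserts that a function $f\in L^1(\R^n)$ vanishes as soon as
\begin{equation}\label{euclid}
\int_{\R^n}\int_{\R^n}|f(y)|\,|\widehat f(\xi)|\,e^{|y\cdot\xi|}\,dy\,d\xi<\infty .
\end{equation}
The case $n=1$ appeared in H\"ormander \cite{LH}, and the general case is due to Bonami, Demange and Jaming \cite{BDJ}. Both proofs rest on the Phragm\'en--Lindel\"of principle. Hedenmalm \cite{HH} found a shorter route, later developed by Gao \cite{XG}, through the function
\begin{equation}\label{auto}
F(r)=\int_{\R^n}f(ry)\,\overline{f(y)}\,dy,\qquad F(r)=|r|^{-n}\,\overline{F(1/r)} .
\end{equation}
Under (\ref{euclid}) this function extends holomorphically to the strip
$$S=\{\zeta\in\C:\ |\Im\zeta|<1\}.$$

Analogues of Beurling's theorem on the Heisenberg group $\He^n=\R^{2n}\times\R$ have been given by Huang and Liu \cite{HL}, Parui and Sarkar \cite{PS}, and Thangavelu \cite{T}. This note concerns the last of these. To state it, let $\pi_\lambda$, $\lambda\in\R^\ast=\R\setminus\{0\}$, be the Schr\"odinger representations. For a function $f$ on $\He^n$ and $Y\in\R^{2n}$, put
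$$f^\lambda(Y)=\int_\R f(Y,t)\,e^{i\lambda t}\,dt,\qquad \widehat f(\lambda)=\int_{\R^{2n}}f^\lambda(Y)\,\pi_\lambda(Y)\,dY .$$
The part of the weight $e^{|y\cdot\xi|}$ is taken by the unbounded self-adjoint operators $\pi_\lambda(iY)$, described in Section 2. When we say that $\pi_\lambda(iY)T$ is of trace class or Hilbert--Schmidt, this includes the requirement that the range of $T$ lie in the domain of $\pi_\lambda(iY)$. The two norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_{HS}$. Throughout, $f$ belongs to $L^1(\He^n)$ or to $L^2(\He^n)$, and in the second case ``every $\lambda$'' may be read as ``almost every $\lambda$''. We use the convention $0\cdot\infty=0$.

\begin{thm}[Thangavelu]\label{main}
Suppose that, for every $\lambda\in\R^\ast$, the operators $\pi_\lambda(iY)\widehat f(\lambda)$, $Y\in\R^{2n}$, are of trace class and
\begin{equation}\label{cond}
\int_{\R^{2n}}|f^\lambda(Y)|\,\Big(\sup_{|Y'|\le|Y|}\|\pi_\lambda(iY')\widehat f(\lambda)\|_1\Big)\,dY<\infty .
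\end{equation}
Then $f=0$.
\end{thm}

This contains \cite[Theorem 1.2]{T}; our references to \cite{T} are to its arXiv version. That theorem assumes in addition that $\pi_\lambda(Z)\widehat f(\lambda)$ is of trace class for all $Z\in\C^{2n}$, and that
\begin{equation}\label{extra}
\int_{U(n)}\|\pi_\lambda(\sigma Z)\widehat f(\lambda)\|_{HS}^2\,d\sigma<\infty .
\end{equation}
We use neither assumption.

\begin{rem}\label{majorant}
Write $[X,Y]=u\cdot y-v\cdot x$ for $X=(x,u)$ and $Y=(y,v)$. As in \cite[Remark 1.3]{T}, the supremum in (\ref{cond}) may be replaced by any radial increasing function $M_\lambda(Y)$ such that
\begin{equation}\label{major}
|\tr(\pi_\lambda(X+iY)^\ast\widehat f(\lambda))|\le C_\lambda\,e^{\frac\lambda2[X,Y]}\,M_\lambda(Y).
\end{equation}
Our proof covers this variant as well; see subsection 3.3.
\end{rem}

The proof in \cite{T} has two stages. In the first, $f^\lambda$ is shown to extend to an entire function on $\C^{2n}$. For this, the integral (\ref{extra}) is computed by Gutzmer's formula for special Hermite expansions. Perron's asymptotics for Laguerre polynomials then give a factorisation of $f^\lambda$ through a Poisson kernel, and that kernel is continued by means of estimates for Laguerre functions in the complex domain. The second stage is Hedenmalm's argument. The function $F$ attached to $f^\lambda$ is multiplied by a power of $1+\zeta^2$ and reflected to the exterior of the unit disc, the singularities at $\pm i$ are removed, and Liouville's theorem is applied.

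We keep Hedenmalm's function and its symmetry (\ref{auto}). We also keep Thangavelu's idea of applying them to $f^\lambda$, with the trace norm as majorant. What changes is the following.

The first stage is dropped. Only the restrictions of $f^\lambda$ to lines through the origin have to be continued. On such a line $\pi_\lambda$ is a one parameter group, so the usual continuation by the spectral theorem is available.

The second stage is carried out on the unit disc. Since $\R^{2n}$ has even dimension, the symmetry says that $\zeta^nF(\zeta)$ is real on the unit circle. Its square is then nonnegative on the circle and has mean value zero, which ends the proof. No continuation to the exterior, removal of singularities or appeal to Liouville's theorem is required.

A few more lines give the following stronger statement, in which no trace class assumption appears. It is not used in the proof of Theorem \ref{main}.

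\begin{thm}\label{HS}
Theorem \ref{main} remains true with ``Hilbert--Schmidt'' in place of ``of trace class'' and $\|\cdot\|_{HS}$ in place of $\|\cdot\|_1$.
\end{thm}

The note is arranged as follows. Section 2 fixes the notation and records the standard facts we use. Theorem \ref{main} is proved in subsections 3.1 and 3.2, and the remaining two subsections treat the variants.

\section{Preliminaries on the Schr\"odinger representations}

\subsection{The Weyl transform}
For $\lambda\in\R^\ast$ and $Y=(y,v)\in\R^{2n}$, the unitary operator $\pi_\lambda(Y)$ on $L^2(\R^n)$ is given by
\begin{equation}\label{rep}
\pi_\lambda(Y)\varphi(\xi)=e^{i\lambda(y\cdot\xi+\frac12y\cdot v)}\varphi(\xi+v).
\end{equation}
It is strongly continuous in $Y$, and
\begin{equation}\label{law}
\pi_\lambda(X)\pi_\lambda(Y)=e^{\frac{i\lambda}2[X,Y]}\pi_\lambda(X+Y).
\end{equation}
The Weyl transform $\pi_\lambda(g)=\int g(Y)\pi_\lambda(Y)\,dY$ is injective on $L^1+L^2$. It maps $L^2(\R^{2n})$ onto the Hilbert--Schmidt operators, and for $g,h\in L^2(\R^{2n})$,
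\begin{equation}\label{planch}
\int_{\R^{2n}}g(Y)\,\overline{h(Y)}\,dY=c_\lambda\tr\big(\pi_\lambda(h)^\ast\pi_\lambda(g)\big),\qquad c_\lambda=(2\pi)^{-n}|\lambda|^n ;
\end{equation}
see Folland \cite[Section 1.3]{GF}. If $\pi_\lambda(g)$ is of trace class, then letting $h$ run over test functions gives the inversion formula
\begin{equation}\label{inv}
g(Y)=c_\lambda\tr\big(\pi_\lambda(Y)^\ast\pi_\lambda(g)\big)
\end{equation}
almost everywhere. The right hand side is continuous, and we then identify $g$ with it.

\subsection{The operators $\pi_\lambda(iY)$}
Fix $\lambda$ and $Y$. By (\ref{law}), $r\mapsto\pi_\lambda(rY)$ is a one parameter unitary group. Stone's theorem \cite[Chapter VIII]{RS} gives $\pi_\lambda(rY)=e^{irA_Y}$ for a self-adjoint operator $A_Y$, which acts on Schwartz functions as $\lambda\,y\cdot\xi-i\,v\cdot\nabla$. The complexified operators are defined by the spectral theorem:
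$$\pi_\lambda(\zeta Y)=e^{i\zeta A_Y}\quad(\zeta\in\C),\qquad\text{so that}\qquad\pi_\lambda(\pm iY)=e^{\mp A_Y}.$$

\begin{rem}
This remark only reconciles conventions. In \cite{T}, $\pi_\lambda(iY)$ is the self-adjoint operator obtained by putting complex arguments in (\ref{rep}) on the span $V$ of the scaled Hermite functions. It is the same operator as ours. Indeed, let $A=A_Y$, with spectral measure $E$, and let $\Phi\in V$. Then (\ref{rep}) extends $r\mapsto e^{irA}\Phi$ to an entire $L^2$-valued function, so $\Phi$ is an entire vector for $A$ and the extension is $e^{i\zeta A}\Phi$. Suppose that $\psi\perp(I+e^{-A})V$. Since $AV\subset V$, all moments of the measure $(1+e^{-s})(E(ds)\Phi,\psi)$ vanish. This measure integrates every exponential, so it is zero, and hence $\psi=0$. Thus $V$ is a core for $e^{-A}$, and there is no other self-adjoint extension.
\end{rem}

\section{Beurling's theorem and its variants}

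\subsection{Hedenmalm's function on the unit circle}
All the function theory is in the following lemma.

\begin{lem}\label{circle}
Let $g$ be continuous on $\R^{2n}$, and let $w:\R^{2n}\to[0,\infty]$ be measurable with $\int|g|\,w<\infty$. Suppose that, whenever $w(Y)<\infty$, the function $r\mapsto g(rY)$ on $\R$ extends to a holomorphic function $g_Y$ on $S$ with $|g_Y|\le w(Y)$. Then $g=0$.
\end{lem}

\begin{proof}
As $g=0$ almost everywhere on $\{w=\infty\}$, this set may be left out of the integral
$$H(\zeta)=\zeta^n\int_{\R^{2n}}g_Y(\zeta)\,\overline{g(Y)}\,dY,\qquad\zeta\in S .$$
The integrand is holomorphic in $\zeta$ and dominated by $|g|\,w$. It is measurable in $Y$, because the Taylor coefficients of $g_Y$ at $\Re\zeta$ are limits of difference quotients of $g(rY)$. So $H$ is holomorphic on $S$ and bounded on the unit disc, with $H(0)=0$ and $H(1)=\|g\|_2^2$.

For real $r\ne0$, the substitution $Y\mapsto Y/r$ gives $H(r)=\overline{H(1/r)}$. In other words,
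$$H(\pm e^{\tau})=\overline{H(\pm e^{-\bar\tau})}$$
for real $\tau$. For $0<\alpha<\pi/2$, both sides are holomorphic in the rectangle $|\Im\tau|<\alpha$, $|\Re\tau|<-\log\sin\alpha$, so they agree there. Taking $\tau=i\theta$, we see that $H$ is real at every point of the unit circle other than $\pm i$.

By the mean value property of $H^2$ and bounded convergence,
$$\int_0^{2\pi}H(e^{i\theta})^2\,d\theta=\lim_{\rho\uparrow1}\int_0^{2\pi}H(\rho e^{i\theta})^2\,d\theta=2\pi H(0)^2=0 .$$
Away from $e^{i\theta}=\pm i$, the integrand on the left is continuous and nonnegative. Hence $\|g\|_2^2=H(1)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\lambda$, put $g=f^\lambda$ and $T=\widehat f(\lambda)$, and let $w(Y)$ be the supremum in (\ref{cond}). The hypothesis at $Y=0$ says that $T$ is of trace class, so (\ref{inv}) holds. Now fix $Y$ and write $A=A_Y$. The operator
$$B=\pi_\lambda(-iY)T+\pi_\lambda(iY)T=(e^{A}+e^{-A})T$$
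is of trace class, with $\|B\|_1\le2w(Y)$. For $\zeta\in S$ and $s\in\R$, let
$$m_\zeta(s)=\frac{e^{-i\zeta s}}{e^s+e^{-s}},\qquad\text{so that}\qquad|m_\zeta(s)|\le e^{-(1-|\Im\zeta|)|s|}.$$
By this bound, $m_\zeta(A)$ is a contraction which depends holomorphically on $\zeta\in S$ in operator norm. Therefore
$$g_Y(\zeta)=c_\lambda\tr\big(m_\zeta(A)B\big)$$
is holomorphic on $S$ and bounded by $2c_\lambda w(Y)$. For real $r$ we have $m_r(A)B=e^{-irA}T=\pi_\lambda(rY)^\ast T$, so $g_Y(r)=g(rY)$ by (\ref{inv}). Lemma \ref{circle}, with the weight $2c_\lambda w$, gives $f^\lambda=0$. Since $\lambda$ was arbitrary, $f=0$. \qed

\subsection{Other majorants}
We first justify Remark \ref{majorant}. The function just constructed is
$$g_Y(\zeta)=c_\lambda\tr\big(e^{-i\zeta A}T\big)=c_\lambda\tr\big(\pi_\lambda(\bar\zeta Y)^\ast T\big).$$
The real and imaginary parts of $\bar\zeta Y$ are proportional, so the exponential factor in (\ref{major}) equals $1$ at this point. Since $M_\lambda$ is radial and increasing, $|g_Y|\le c_\lambda C_\lambda M_\lambda(Y)$ on $S$, and Lemma \ref{circle} applies.

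Similarly, suppose that $f^\lambda$ is known to have an entire extension $G$ with $|G(X+iY)|$ bounded by the right hand side of (\ref{major}), and that $\int|f^\lambda|M_\lambda<\infty$. Taking $g_Y(\zeta)=G(\zeta Y)$, we obtain $f^\lambda=0$. This is the form of the theorem from which the Hardy and Cowling--Price theorems are derived in \cite[subsection 3.3]{T}.

The lemma also contains the Euclidean theorem. If $f\ne0$ satisfied (\ref{euclid}), then $\widehat f$ would be integrable. By Fourier inversion, the lemma would then apply to $g(y,v)=f(y)f(v)$ with $w(y,v)=Cw_0(y)w_0(v)$, where $w_0(y)=\int|\widehat f(\xi)|e^{|y\cdot\xi|}\,d\xi$. This is a contradiction.

\subsection{Proof of Theorem \ref{HS}}
Fix $\lambda$, let $g$ and $T$ be as before, and put
$$W(a)=\sup_{|Y|\le a}\|\pi_\lambda(iY)T\|_{HS},\qquad h(Y)=\tr\big(T^\ast\pi_\lambda(Y)T\big).$$
We apply Lemma \ref{circle} to the continuous function $h$. Consider the positive measures $\mu_Y(\Omega)=\|1_\Omega(A_Y)T\|_{HS}^2$ on $\R$. For real $r$ and $t$,
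$$h(rY)=\int e^{irs}\,d\mu_Y(s),\qquad\int e^{-2ts}\,d\mu_Y(s)=\|\pi_\lambda(itY)T\|_{HS}^2 .$$
Hence $r\mapsto h(rY)$ extends holomorphically to $S$, where it is bounded by $W(|Y|/2)^2$. It remains to check that $|h(Y)|\,W(|Y|/2)^2$ is integrable.

Let $a,b\ge0$ with $a+b>0$, and put $t_1=2a/(a+b)$ and $t_2=2b/(a+b)$. For $|Y|\le(a+b)/2$, the Cauchy--Schwarz inequality gives
$$\|\pi_\lambda(iY)T\|_{HS}^2=\int e^{-t_1s}e^{-t_2s}\,d\mu_Y(s)\le W(a)W(b).$$
Thus $W((a+b)/2)^2\le W(a)W(b)$. Since $W$ is increasing, it follows that
$$W(|Y|/2)^2\le W(|X|)\,W(|X-Y|),\qquad X,Y\in\R^{2n}.$$
On the other hand, $g\in L^2$ because $T$ is Hilbert--Schmidt. By (\ref{law}), $\pi_\lambda(Y)T$ is the Weyl transform of a function of $X$ with modulus $|g(X-Y)|$. So (\ref{planch}) gives $c_\lambda|h(Y)|\le\int|g(X)|\,|g(X-Y)|\,dX$, and by Tonelli's theorem
$$c_\lambda\int_{\R^{2n}}|h(Y)|\,W(|Y|/2)^2\,dY\le\Big(\int_{\R^{2n}}|g(X)|\,W(|X|)\,dX\Big)^2<\infty .$$
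Lemma \ref{circle} now gives $\|T\|_{HS}^2=h(0)=0$. Hence $f^\lambda=0$ for every $\lambda$, and $f=0$. \qed

\end{document}
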